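\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ind}{\mathrm{ind}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Borsuk--Ulam theorem and marker property]{Borsuk--Ulam theorem, periodic sequences and marker property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsukamoto, Tsutaya and Yoshinaga showed that a dynamical system without periodic points can fail to have the marker property.
We give a one-page proof with an explicit example.
It applies the $\mathbb{Z}_p$ Borsuk--Ulam theorem to a round sphere of $p$-periodic sequences and lets $p$ tend to infinity.
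The same argument gives an example of finite mean dimension, and shows that the $\mathbb{Z}_p$-index of the $p$-periodic points
of a system without fixed points can grow linearly in $p$.
\end{abstract}

\maketitle

\section{Introduction} \label{section: introduction}

\subsection{Background on the Borsuk--Ulam theorem} \label{subsection: background}

Theorems of Borsuk--Ulam type solve a symmetric system of equations on a sphere as soon as there are enough unknowns.
Tsukamoto, Tsutaya and Yoshinaga brought this circle of ideas into the study of markers and obtained the next result.
(The dynamical terms are defined in \S \ref{subsection: marker property}.)

\begin{theorem}[{\cite[Theorem 1.1]{TTY}}] \label{theorem: marker}
Some free dynamical system fails to have the marker property.
\end{theorem}

Our aim is to reduce this theorem to a count of unknowns and equations.
Apart from compactness and the Tietze extension theorem, the proof uses one classical fact, which we now state.

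Let $p$ be a prime and write $\mathbb{Z}_p=\mathbb{Z}/p\mathbb{Z}$.
A \textbf{free representation} of $\mathbb{Z}_p$ is a finite dimensional real inner product space $V$ with a linear isometry
$\sigma$ such that $\sigma^p=\mathrm{id}$ and $\sigma u\neq u$ for all $u\neq 0$.
Then $\mathbb{Z}_p$ acts freely on the unit sphere $S(V)$.
A map is \textbf{equivariant} if it commutes with the given actions.

\begin{theorem}[\textbf{Borsuk--Ulam theorem for $\mathbb{Z}_p$}] \label{theorem: BU}
Let $V$ and $W$ be free representations of $\mathbb{Z}_p$ with $\dim V>\dim W$.
Then every equivariant continuous map $S(V)\to W$ has a zero.
\end{theorem}

Equivalently, there is no equivariant continuous map $S(V)\to S(W)$.
See \cite{Dold} or \cite[Section 6.2]{Matousek}. The proof in \cite{TTY} rests on the same fact.

\subsection{Marker property} \label{subsection: marker property}

By a \textbf{dynamical system} $(X,T)$ we mean a homeomorphism $T$ of a compact metrizable space $X$.
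It is \textbf{free} if $T^m x\neq x$ for all $x\in X$ and $m\geq 1$.
An \textbf{$N$-marker} is an open set $U\subset X$ with
\[ U\cap T^{-n}U=\emptyset \quad (1\leq n\leq N), \qquad X=\bigcup_{n\in\mathbb{Z}}T^{-n}U. \]
The system has the \textbf{marker property} if it has an $N$-marker for every $N\geq 1$.

This property originates in the work of Lindenstrauss \cite{Lindenstrauss} and is a standard hypothesis in mean dimension theory.
It implies freeness. Gutman proved the converse for finite dimensional $X$ and asked about the general case
\cite[Theorem 6.1 and Problem 5.4]{Gutman}.
We know of three earlier proofs that the answer is negative.

\begin{itemize}
\item The original proof \cite{TTY} uses the product over $m\geq 1$ of the shifts
\begin{equation} \label{eq: TTY}
 \mathcal{X}_m(N,\delta)=\left\{x\in\left([0,1]^N\right)^{\mathbb{Z}} \,\middle|\, |x_{n+m}-x_n|\geq\delta \text{ for all } n\right\}.
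\end{equation}
Lindenstrauss' tower lemma turns a marker into an equivariant map to an auxiliary system.
This is approximated by a map from a finite subproduct to a second auxiliary system.
One then compares the $\mathbb{Z}_p$-coindices of periodic points.
The parameters $N$ and $\delta$ that give a contradiction come from a join construction and a universality theorem.

\item Shi \cite{Shi} replaced the cube by a torus and the product by an inverse limit.
With the same coindex comparison, this gives examples of arbitrarily small mean dimension.

\item Dranishnikov and Levin \cite{DL} found an isometric example, which therefore has mean dimension zero.
Their proof uses $p$-adic completions and the equivariant Sullivan conjecture.
\end{itemize}

\subsection{Main result} \label{subsection: main result}

Let $G=\mathbb{R}^3/2\mathbb{Z}^3$, with the metric
\[ \rho(a,b)=\min_{k\in\mathbb{Z}^3}|a-b-2k|, \]
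where $|\cdot|$ is the Euclidean norm.
Let $\Omega$ be the compact metrizable space of all arrays $x=(x_{m,n})_{m\geq 1,\, n\in\mathbb{Z}}$ with entries in $G$,
in the product topology. It carries the shift $(\sigma x)_{m,n}=x_{m,n+1}$. Our example is
\[ \mathcal{X}:=\left\{x\in\Omega \,\middle|\, \rho(x_{m,n+m},x_{m,n})=1 \text{ for all } m\geq 1,\ n\in\mathbb{Z}\right\}. \]
This set is closed and shift-invariant, and it contains the array $x_{m,n}=(\lfloor n/m\rfloor,0,0)$.
The system $(\mathcal{X},\sigma)$ is free, because the $m$-th row of a point of $\mathcal{X}$ is never $m$-periodic.

\begin{theorem} \label{theorem: main}
Every continuous function $f:\mathcal{X}\to\mathbb{R}$ is constant on some orbit.
Consequently the free system $(\mathcal{X},\sigma)$ does not even have a $1$-marker.
\end{theorem}

This contains Theorem \ref{theorem: marker}.
The idea is to let the Borsuk--Ulam theorem enforce the equations that define $\mathcal{X}$, in addition to making $f$ constant.
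We build all the rows $m<p$ from a single $p$-periodic sequence $(u_n)$ in $\mathbb{R}^3$ of mean zero and mean square one, by solving
$x_{m,n+m}-x_{m,n}=u_n$.
The equations for all these rows then follow from one condition, namely that $|u_n|$ does not depend on $n$.
This amounts to $p-1$ equations, and making $f$ constant on the orbit amounts to $p-1$ more.
The mean zero sequences form a space of dimension $3(p-1)$, so there is a solution.
Thus we need no tower lemma, auxiliary systems, joins, universality or coindex.

Several ingredients come from the earlier proofs.
Excluding the period $m$ in the $m$-th factor, and testing finitely many factors on points of large prime period, are ideas of \cite{TTY}.
Torus alphabets and their group structure were used in \cite{Shi}.
The property that every real continuous function is constant on some orbit was proved in \cite[Theorem B, $k=1$]{DL} for a different system,
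and was used there to rule out markers.
What we add is the argument described in the previous paragraph.

The whole proof is in \S \ref{section: proof}. In \S \ref{section: variants} we record two by-products.

\section{Proof of Theorem \ref{theorem: marker}} \label{section: proof}

We first solve the problem for the rows $m<p$, where $p$ is a prime, and then pass to the limit.

\subsection{Periodic sequences} \label{subsection: periodic}

For $d\geq 1$ let $W_p^d$ be the space of $p$-periodic sequences $u=(u_n)_{n\in\mathbb{Z}}$ in $\mathbb{R}^d$ with $u_0+\dots+u_{p-1}=0$.
We equip it with the shift and the norm
\[ (\sigma u)_n=u_{n+1}, \qquad \|u\|^2=\frac{1}{p}\sum_{n=0}^{p-1}|u_n|^2. \]
Its only constant sequence is $0$, so it is a free representation of dimension $d(p-1)$.
The next lemma is a standard form of Theorem \ref{theorem: BU}; compare \cite{Munkholm}.

\begin{lemma} \label{lemma: orbit}
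Let $V$ be a free representation of $\mathbb{Z}_p$ with $\dim V>2(p-1)$.
Then every continuous map $h:S(V)\to\mathbb{R}^2$ is constant on some orbit.
\end{lemma}

\begin{proof}
The map $u\mapsto\left(h(\sigma^{n+1}u)-h(\sigma^n u)\right)_{n\in\mathbb{Z}}$ from $S(V)$ to $W_p^2$ is continuous and equivariant.
It has a zero by Theorem \ref{theorem: BU}.
\end{proof}

\begin{proposition} \label{prop: key}
Let $f:\Omega\to\mathbb{R}$ be continuous and let $p$ be a prime. There is a point $x\in\Omega$ with $\sigma^p x=x$ such that
\begin{equation} \label{eq: key}
 \rho(x_{m,n+m},x_{m,n})=1 \quad\text{and}\quad f(\sigma^n x)=f(x) \qquad (1\leq m<p,\ n\in\mathbb{Z}).
\end{equation}
\end{proposition}

\begin{proof}
Let $1\leq m<p$. A sequence that has both periods $m$ and $p$ is constant.
Hence the linear operator $\sigma^m-1$ on $W_p^3$ is injective, and so invertible. Its inverse commutes with $\sigma$.
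We can therefore define an equivariant continuous map $\Phi:W_p^3\to\Omega$ by
\[ \Phi(u)_{m,n}:=\begin{cases}
   \left((\sigma^m-1)^{-1}u\right)_n \bmod 2\mathbb{Z}^3 & (m<p),\\
   0 & (m\geq p).
   \end{cases} \]
Since $\dim W_p^3=3(p-1)>2(p-1)$, Lemma \ref{lemma: orbit} applies to
\[ h(u):=\bigl(|u_0|,\ f(\Phi(u))\bigr). \]
It gives $u\in W_p^3$ with $\|u\|=1$ for which neither $|u_n|$ nor $f(\sigma^n\Phi(u))$ depends on $n$.
As $\|u\|=1$, we have $|u_n|=1$ for all $n$.

Put $x=\Phi(u)$. This point is $p$-periodic and $f$ is constant on its orbit.
For $m<p$ we have $x_{m,n+m}-x_{m,n}=u_n \bmod 2\mathbb{Z}^3$.
Since $|u_n|=1$ and $|u_n-2k|\geq 2|k|-1\geq 1$ for nonzero $k\in\mathbb{Z}^3$, we get $\rho(x_{m,n+m},x_{m,n})=1$.
\end{proof}

\subsection{Passing to the limit} \label{subsection: limit}

\begin{proof}[Proof of Theorems \ref{theorem: main} and \ref{theorem: marker}]
Extend $f$ continuously to $\Omega$ by the Tietze theorem.
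For a prime $p$, let $K_p$ be the set of all $x\in\Omega$, periodic or not, that satisfy \eqref{eq: key}.
These sets are compact and decrease as $p$ grows. They are nonempty by Proposition \ref{prop: key}.
So they have a common point. This point lies in $\mathcal{X}$, and $f$ is constant on its orbit.

Now suppose that $U\subset\mathcal{X}$ is a $1$-marker. Then $U\neq\mathcal{X}$.
For any compatible metric, the function $f(x)=\dist(x,\mathcal{X}\setminus U)$ is continuous and is positive exactly on $U$.
Take an orbit on which $f$ is constant. Like every orbit it meets $U$, so it lies entirely in $U$.
This contradicts $U\cap\sigma^{-1}U=\emptyset$.
\end{proof}

\begin{remark} \label{remark: cubes}
A sharper form of Theorem \ref{theorem: marker} is stated in \cite[Remark 6.4]{TTY}:
the product $\prod_{m\geq 1}\mathcal{X}_m(N,\delta)$ of the systems \eqref{eq: TTY} has no $1$-marker for large $N$ and small $\delta$.
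We obtain this for all $N\geq 6$ and $0<\delta\leq 1$.
Indeed, define $\iota:G\to[0,1]^6\subset[0,1]^N$ by applying
\[ t\mapsto \tfrac12\left(1+\cos\pi t,\ 1+\sin\pi t\right) \]
to each coordinate. Two points at distance $r\in[0,1]$ in $\mathbb{R}/2\mathbb{Z}$ go to points at distance $\sin(\pi r/2)\geq r$.
Hence $|\iota(a)-\iota(b)|\geq\rho(a,b)$, and applying $\iota$ to all entries maps $\mathcal{X}$ continuously and equivariantly into the product.
The preimage of a $1$-marker would be a $1$-marker of $\mathcal{X}$.
\end{remark}

\section{Two by-products of the proof} \label{section: variants}

Here we apply the method to two questions from \cite[Section 7]{TTY}.
Nothing in this section is needed for Theorem \ref{theorem: marker}.

\subsection{Finite mean dimension} \label{subsection: finite mdim}

Problem 7.6 of \cite{TTY} asks for an example of finite mean dimension. It was solved by Shi \cite{Shi}.
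We get a short solution by using one sequence whose frequencies stay away from the rationals, in place of infinitely many rows.
(Signals with restricted frequencies were used in mean dimension theory, for another purpose, in \cite{GT}.)
Let $S^3$ be the unit sphere of $\mathbb{C}^2$.
Every subsystem of the shift on $(S^3)^{\mathbb{Z}}$ has mean dimension at most $3$ \cite[Section 3]{LW}.

\begin{theorem} \label{theorem: finite mdim}
The shift on $(S^3)^{\mathbb{Z}}$ has a nonempty free subsystem $\mathcal{Y}$ on which every real continuous function is constant on some orbit.
In particular $\mathcal{Y}$ has no $1$-marker.
\end{theorem}

\begin{proof}
For $m\geq 1$ set $\varepsilon_m=2^{-m-3}$. Choose a smooth $1$-periodic function $g_m:\mathbb{R}\to\mathbb{C}$ with
$g_m(\theta)\left(e^{2\pi i\theta}-1\right)=1$ whenever $\dist(\theta,\mathbb{Z})\geq\varepsilon_m$.
Its Fourier series $g_m(\theta)=\sum_k c_{m,k}e^{2\pi ik\theta}$ converges absolutely. Consider the condition
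\begin{equation} \label{eq: filter}
 x_n=\sum_{k\in\mathbb{Z}}c_{m,k}\left(x_{n+(k+1)m}-x_{n+km}\right) \qquad (n\in\mathbb{Z}).
\end{equation}
It is shift-invariant, and it is closed in $(S^3)^{\mathbb{Z}}$ because the series converges uniformly there.
Let $\mathcal{Y}$ be the set of $x\in(S^3)^{\mathbb{Z}}$ that satisfy it for all $m\geq 1$.
For an $m$-periodic sequence the right-hand side vanishes, so $\mathcal{Y}$ is free.

Let $p\geq 3$ be a prime and put
\[ J:=\left\{1\leq j<p \,\middle|\, \dist(mj/p,\mathbb{Z})\geq\varepsilon_m \text{ for all } 1\leq m<p\right\}. \]
Multiplication by $m<p$ permutes the nonzero residues modulo $p$, so each $m$ excludes at most $2\varepsilon_m p$ values of $j$.
Thus $|J|\geq p-1-p/4>(p-1)/2$. The sequences
\[ u_n=\sum_{j\in J}a_j e^{2\pi ijn/p} \qquad (a_j\in\mathbb{C}^2) \]
form a shift-invariant subspace $V\subset W_p^4$ of real dimension $4|J|>2(p-1)$.
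They satisfy \eqref{eq: filter} for all $m<p$, since the right-hand side multiplies $a_j$ by $g_m(mj/p)\left(e^{2\pi imj/p}-1\right)=1$.

Given a continuous $f:\mathcal{Y}\to\mathbb{R}$, extend it continuously to the metrizable space $(\mathbb{C}^2)^{\mathbb{Z}}$.
Apply Lemma \ref{lemma: orbit} to $h(u)=(|u_0|,f(u))$ on $S(V)$.
We get a point of $(S^3)^{\mathbb{Z}}$ that satisfies \eqref{eq: filter} for all $m<p$ and on whose orbit $f$ is constant.
The points with these two properties form compact sets that decrease as $p$ grows.
A common point lies in $\mathcal{Y}$, which is therefore nonempty, and $f$ is constant on its orbit.
The last assertion follows as in \S \ref{subsection: limit}.
\end{proof}

\subsection{Growth of the $\mathbb{Z}_p$-index} \label{subsection: index}

Suppose that $(X,T)$ has no fixed point. Then $\mathbb{Z}_p$ acts freely on $P_p(X)=\{x\in X\mid T^px=x\}$.
An \textbf{$E_n\mathbb{Z}_p$-space} is an $n$-dimensional, $(n-1)$-connected finite simplicial complex with a free simplicial $\mathbb{Z}_p$-action.
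The \textbf{index} $\ind_p P_p(X)$ is the least $n$ for which $P_p(X)$ has an equivariant continuous map to such a space.
For $n\leq n'$, every $E_n\mathbb{Z}_p$-space has an equivariant continuous map to every $E_{n'}\mathbb{Z}_p$-space \cite[Section 6.2]{Matousek}.
The sphere $S(W_p^d)$ is an $E_{d(p-1)-1}\mathbb{Z}_p$-space.

The other main result of \cite{TTY}, Theorem 1.2 there, is that $\ind_p P_p(X)=O(p)$.
Its proof can be condensed as follows.
Choose $\varepsilon>0$ with $\dist(x,Tx)>2\varepsilon$ for all $x$, and an $\varepsilon$-dense set $\{a_1,\dots,a_d\}\subset X$.
The map $F(x)=(\dist(x,a_i))_{i=1}^d$ satisfies $F(Tx)\neq F(x)$. So
\[ x\mapsto\left(F(T^{n+1}x)-F(T^nx)\right)_{n\in\mathbb{Z}} \]
sends $P_p(X)$ equivariantly into $W_p^d\setminus\{0\}$, and normalizing gives $\ind_p P_p(X)<d(p-1)$.

Problem 7.1 of \cite{TTY} asks whether linear growth occurs.
Shi and Tsukamoto \cite{ST} showed, without a rate, that the index can tend to infinity.
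Proposition \ref{prop: key} gives a linear lower bound.

\begin{theorem} \label{theorem: index}
The shift on $\mathcal{Z}=\{z\in G^{\mathbb{Z}}\mid \rho(z_{n+1},z_n)=1 \text{ for all } n\}$ has no fixed point, and
$\ind_p P_p(\mathcal{Z})\geq p-1$ for every prime $p$.
\end{theorem}

\begin{proof}
No sequence in $\mathcal{Z}$ is constant, so there is no fixed point.
If the index is at most $p-2$, there is an equivariant continuous map $g:P_p(\mathcal{Z})\to S(W_p^1)$.
Extend $z\mapsto g(z)_0$ to a continuous function on $G^{\mathbb{Z}}$, and let $f:\Omega\to\mathbb{R}$ be its value on the first row.
Let $z$ be the first row of the point given by Proposition \ref{prop: key}.
Then $z\in P_p(\mathcal{Z})$, and $g(z)_n=g(\sigma^n z)_0$ does not depend on $n$.
But $S(W_p^1)$ contains no constant sequence.
\end{proof}

\section{Open problems} \label{section: open problems}

Our count of unknowns uses a fixed positive number of parameters per unit of time.
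It does not recover the example of mean dimension zero in \cite{DL}, and we do not know the answer to the following.

\begin{problem}
Can one deduce directly from Theorem \ref{theorem: BU} that some free system of mean dimension zero lacks the marker property?
\end{problem}

The proof of Theorem \ref{theorem: index} gives no lower bound for the connectivity of $P_p(\mathcal{Z})$.
So it leaves untouched this part of \cite[Problem 7.1]{TTY}.

\begin{problem}
Can the connectivity of $P_p(X)$ grow linearly in $p$ for a dynamical system $(X,T)$ without fixed points?
\end{problem}

\end{document}
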